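\documentclass[11pt]{amsart}

\swapnumbers

\usepackage{amssymb,amsfonts}
\usepackage[matrix,arrow,cmtip]{xy}

\title[The congruence criterion without the torsion hypothesis]{The congruence criterion for power operations without the torsion hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\makeatletter
  \let\c@subsection\c@equation
\makeatother

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{exam}[subsection]{Example}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Frob}{Frob}

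\newcommand{\ra}{\rightarrow}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\AlgT}{\mathrm{Alg}_{\T}^*}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cAp}{\mathcal{A}_p}
\newcommand{\cAc}{\mathcal{A}_{\mathrm{cong}}}
\newcommand{\an}{\mathrm{a}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\dq}{/\!\!/}
\newcommand{\ol}{\overline}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\dfn}{\textbf}

\begin{document}

\begin{abstract}
Rezk's congruence criterion describes the $p$-torsion free algebras for the theory of power operations in Morava $E$-theory. We describe all of the algebras, at every height and prime and in both parities, by means of one non-additive operation and six explicit identities. We also prove that the criterion holds with no torsion hypothesis, even for animated algebras, when reduction modulo $p$ is taken in the derived sense, and we interpret this in terms of the Frobenius isogeny.
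\end{abstract}

\maketitle

\section{Introduction}

Our aim in this paper is to remove the torsion hypothesis from Rezk's congruence criterion \cite{Rez09} for power operations in Morava $E$-theory. The outcome is a higher chromatic form of the fact that a $\delta$-ring is a ring with a derived lift of Frobenius.

\subsection{The congruence criterion}

Let $E$ be the Morava $E$-theory of a formal group of height $1\leq n<\infty$ over a perfect field $k$ of characteristic $p$. The homotopy groups of a $K(n)$-local commutative $E$-algebra form an algebra for a monad $\T$ constructed in \cite{Rez09}. We write $\AlgT$ for the category of $\T$-algebras, which we regard as $\Z/2$-graded. The additive operations form a graded ring $\Gamma=\bigoplus\Gamma[r]$, and a $\T$-algebra has an underlying graded $\Gamma$-algebra $B=B_0\oplus B_1$. This algebra is \dfn{strict}, meaning that odd elements square to zero. Let $\cA$ be the category of strict graded $\Gamma$-algebras.

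There is an element $\sigma\in\Gamma[1]$, canonical modulo $p$, which we fix. An object $B$ of $\cA$ satisfies the \dfn{congruence condition} if $\sigma x\equiv x^p \bmod pB$ for all $x\in B_0$. Rezk's criterion \cite[Theorem A]{Rez09} says that a $p$-torsion free $B$ underlies a $\T$-algebra exactly when it satisfies this condition, and that the $\T$-algebra structure is then unique. In the presence of torsion, both existence and uniqueness fail \eqref{exam:failure}.

\begin{exam}
For $p$-adic $K$-theory we have $\Gamma=\Z_p[\psi]$, and we may take $\sigma=\psi$. Here the remedy is known from the work of McClure \cite[Ch.\ IX]{BMMS} and Bousfield \cite{Bou96}. One makes a function $\theta$ with $\psi x=x^p+p\,\theta x$ part of the structure, and imposes formulas for its values on sums and products.
\end{exam}

\subsection{Description of all $\T$-algebras}\label{subsec:witness}

Let $A=E^0B\Sigma_p/(\text{transfer})$. It is a free $E_0$-module of rank $N=1+p+\dots+p^{n-1}$, and $\Gamma[1]$ is its dual; we write $\pair{-}{-}$ for the pairing. Choose a basis $e_1,\dots,e_N$ of $A$, with dual basis $Q_1,\dots,Q_N$. The action of $\Gamma[1]$ on $B$ is recorded by the map
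\[
P\colon B\ra B\otimes_{E_0}A,\qquad P(x)=\sum_i Q_ix\otimes e_i.
\]
Choose a generator $\mu$ of $\omega=\tilde E^0S^2$, and define $b\in A$ by $P(\mu)=\mu\otimes b$. There are unique elements $c_{ij},c'_{ij}\in E_0$ and $D_i\in\Gamma[2]$ such that
\begin{equation}\label{eq:constants}
\begin{gathered}
p\,c_{ij}=\pair{\sigma}{e_ie_j}-\pair{\sigma}{e_i}\pair{\sigma}{e_j},
\qquad
p\,c'_{ij}=\pair{\sigma}{be_ie_j},
\\
p\sum_i D_i\otimes e_i=\sum_i Q_i\sigma\otimes e_i-\sum_i\sigma Q_i\otimes e_i^p;
\end{gathered}
\end{equation}
see \eqref{lemma:constants}. Let $\kappa(t_1,\dots,t_m)$ be the integer polynomial $\frac1p\bigl((\sum t_i)^p-\sum t_i^p\bigr)$.

A \dfn{witness} on $B\in\cA$ is a function $\theta\colon B_0\ra B_0$ such that, for all $a\in E_0$, $x,y\in B_0$ and $v,v'\in B_1$,
\begin{align}
\sigma x&=x^p+p\,\theta x, \tag{W1}\\
\theta(a\cdot 1)&=\tfrac1p(\sigma a-a^p)\cdot 1, \tag{W2}\\
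\theta(x+y)&=\theta x+\theta y-\kappa(x,y), \tag{W3}\\
\theta(xy)&=x^p\,\theta y+y^p\,\theta x+p\,\theta x\,\theta y+\sum_{i,j}c_{ij}\,Q_ix\,Q_jy, \tag{W4}\\
P(\theta x)&=\sum_i\theta(Q_ix)\otimes e_i^p+\sum_iD_ix\otimes e_i \tag{W5}\\
&\qquad\qquad-\kappa(Q_1x\otimes e_1,\dots,Q_Nx\otimes e_N), \notag\\
\theta(vv')&=\sum_{i,j}c'_{ij}\,Q_iv\,Q_jv'. \tag{W6}
\end{align}
In (W2), the division by $p$ takes place in $E_0$.

\begin{thma}
The category $\AlgT$ is isomorphic, over $\cA$, to the category of strict graded $\Gamma$-algebras equipped with a witness. In particular, for every $B\in\cA$, the $\T$-algebra structures on $B$ correspond bijectively to the witnesses on $B$.
\end{thma}

We prove Theorem A in \S\ref{sec:witness}. The feature which is new above height one is (W5), a relation of weight $p^2$. For $p$-adic $K$-theory it reads $\psi\theta=\theta\psi$, which is well known to follow from the other identities. For every $n\geq2$ it is independent of them \eqref{prop:sharp}.

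\subsection{The derived congruence condition}

Our second result explains where the identities come from. Let $\cAp\subset\cA$ be the full subcategory of algebras in which $p=0$, and let $\cAc\subset\cAp$ consist of those which satisfy the congruence condition. For each such category $\mathcal V$, write $\an\mathcal V$ for its \dfn{animation}, the $\infty$-category of simplicial objects up to weak equivalence. Write $B\dq p$ for the derived reduction of $B$ modulo $p$.

\begin{thmb}
The following is a pullback square of $\infty$-categories, where the vertical functors are the forgetful ones.
\[\xymatrix@C=45pt{
{\an\AlgT}\ar[r]^-{(-)\dq p}\ar[d] & {\an\cAc}\ar[d]^{\iota}\\
{\an\cA}\ar[r]_-{(-)\dq p} & {\an\cAp}
}\]
\end{thmb}

Thus a $\T$-algebra structure on $B$ is a lift of $B\dq p$ to $\an\cAc$. If $B$ is discrete and $p$-torsion free, then $B\dq p$ is discrete, and the space of lifts is contractible or empty according as the congruence condition holds or not. This case is Rezk's criterion, which we use in the proof.

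\subsection{Interpretation by the Frobenius isogeny}

By \cite[Theorem B]{Rez09}, $\Gamma$-algebras are quasi-coherent sheaves of algebras on a category of deformations of formal groups and isogenies between them. Suppose $Y\in\cAp$ is \dfn{even}, i.e., $Y_1=0$, and let $\phi$ be the $p$th power map of $E_0/p$. There are two natural maps
\[
V,\Frob\colon\phi^*Y\ra Y,\qquad V(1\otimes y)=\sigma y,\quad \Frob(1\otimes y)=y^p.
\]
The first is the value of the sheaf on the Frobenius isogeny, and the second is the relative Frobenius of the ring. Both are maps of $\Gamma$-algebras, and both extend to animated objects (\S\ref{subsec:two-maps}). The Frobenius congruence of \cite{Rez09} asks that they be equal on $B/pB$.

\begin{thmc}
Let $B$ be any even $\Gamma$-algebra. The space of homotopies in $\an\cAp$ between
\[
V,\Frob\colon\phi^*(B\dq p)\ra B\dq p
\]
is equivalent to the set of $\T$-algebra structures on $B$.
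\end{thmc}

Theorems B and C are proved in \S\ref{sec:derived}.

\subsection{Earlier work}

The closest precedent for Theorem A is Rezk's note \cite{Rez08}, which treats even algebras for one theory with $n=p=2$, without detailed proofs. It introduces a ``witness'' $\theta$ subject to identities forced in the torsion free case, displays five of these, and gives polynomial generators for the free algebra. The displayed identities are instances of ours, and \eqref{thm:free} extends that list of generators to all $E$. That the free algebra is polynomial is a theorem of Strickland, following Kashiwabara \cite[\S5]{Str98}. We know of no earlier complete list of identities for general $E$; the recent paper \cite{Rez26}, for instance, compares $\T$-algebras with sheaves only when the target is torsion free.

The idea of passing from a congruence to a theory of operations by repeated blowing up is the ``amplification'' of Borger and Wieland \cite{BW05}. Our main step is to show that, for $\Gamma$, each blow-up is along an explicit regular sequence \eqref{prop:blowup}.

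At height one and for even algebras, the model for Theorem C is a remark of Bhatt and Scholze \cite[Remark 2.5]{BS22}. The model for Theorem B is the description of animated $\delta$-rings by Bhatt and Lurie \cite[Appendix A]{BL22}; see also \cite{Hub24} and \cite[\S7.2]{AHKN}.

\subsection{Conventions}

Operations act on the left, as in \cite{Rez08}, so our $\Gamma$ is opposite to that of \cite{Rez09}. Unadorned tensor products are over $E_0$. ``Torsion free'' means $p$-torsion free, and $\ol B$ means $B/pB$.

\section{$\Gamma$-algebras and the Frobenius class}\label{sec:gamma}

In this section we state the results we take from the literature, and deduce the properties of $\sigma$ that we need.

\subsection{Graded $\Gamma$-algebras}

The ring $A[r]=E^0B\Sigma_{p^r}/(\text{transfers})$ is a free $E_0$-module of finite rank $N_r$ \cite{Str98}, and $\Gamma[r]$ is its dual. Thus $A=A[1]$ and $N=N_1$; we put $N_{-1}=0$. A $\Gamma$-module $M$ has structure maps $P_r\colon M\ra M\otimes A[r]$, with $\gamma x=(\id\otimes\gamma)P_r(x)$ for $\gamma\in\Gamma[r]$. Write $P_r(\mu)=\mu\otimes b_r$.

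Graded $\Gamma$-algebras are defined in \cite[\S7]{Rez09} using a tensor product twisted by $\omega$. We use $\mu$ to trivialize the twist on underlying modules. A graded $\Gamma$-algebra is then a $\Z/2$-graded commutative $E_0$-algebra $B$, with $\Gamma$-module structures on $B_0$ and $B_1$ extending the $E_0$-module structures, such that $P_r(1)=1$ and
\[
P_r(xy)=\begin{cases}P_r(x)P_r(y)&\text{if $x$ or $y$ is even,}\\ b_r\,P_r(x)P_r(y)&\text{if $x$ and $y$ are odd.}\end{cases}
\]
Coproducts in $\cA$ are tensor products. The free object of $\cA$ on an even generator $x$ is $\Sym(\Gamma x)$. If $v$ is odd and $P_r(v)=\sum v_j\otimes a_j$, then $P_r(v^2)=\sum v_j^2\otimes b_ra_j^2$. Hence the squares of odd elements generate a $\Gamma$-stable ideal in any graded $\Gamma$-algebra, and the free object of $\cA$ on an odd generator $v$ is the exterior algebra $\Lambda(\Gamma v)$.

\subsection{Known results}

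Let $T$ be the free $\T$-algebra on an even generator $x$.
\begin{enumerate}
\item[(F1)] The functor $\T=\bigoplus\T_m$ preserves filtered colimits and reflexive coequalizers, and each $\T_m$ preserves finite free modules. The weight $m$ adds under products and multiplies under composition. The forgetful functor to graded $\Gamma$-algebras preserves colimits \cite[\S\S3, 4, 7]{Rez09}.
\item[(F2)] The ring $T$ is an even polynomial algebra over $E_0$ \cite[\S5]{Str98}. The map $\gamma\mapsto\gamma x$ identifies $\Gamma[r]$ with a direct summand of its weight $p^r$ part \cite[\S6]{Rez09}.
\item[(F3)] The functional $\pair{\sigma}{-}$ reduces to an $E_0$-algebra map $A\ra\ol E_0$, and $\sigma x-x^p\in pT$ \cite[\S10]{Rez09}.
\item[(F4)] A torsion free graded $\Gamma$-algebra which satisfies the congruence condition has a unique compatible $\T$-algebra structure \cite[Theorem A]{Rez09}. A $\Gamma$-algebra map between torsion free $\T$-algebras is a $\T$-algebra map, since this holds after tensoring with $\Q$ \cite[\S8]{Rez09}.
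\item[(F5)] The ring $\Gamma$ is generated by $\Gamma[0]=E_0$ and $\Gamma[1]$. This is part of the theorem that $\Gamma$ is Koszul \cite{Rez12}.
\end{enumerate}
By (F1), free $\T$-algebras are torsion free, so all $\T$-algebras are strict. By (F3), the element $(\sigma x-x^p)/p\in T$ defines a natural operation $\theta$ on the even part of a $\T$-algebra. By (F5), an ideal or subalgebra is $\Gamma$-stable as soon as it is stable under $P$, and an algebra map is $\Gamma$-linear as soon as it commutes with $P$.

\begin{lemma}\label{lemma:constants}
The right-hand sides of \eqref{eq:constants} are uniquely divisible by $p$.
\end{lemma}
\begin{proof}
They lie in free $E_0$-modules, which gives uniqueness. The first is divisible by (F3). In $E^0S^2$ we have $\pair{\sigma}{b}\mu=\sigma\mu\equiv\mu^p=0$ modulo $p$. So $p$ divides $\pair{\sigma}{b}$, and by (F3) it divides $\pair{\sigma}{be_ie_j}$. For the third, compute in $\ol T\otimes A$:
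\[
\sum_i Q_i\sigma x\otimes e_i=P(x^p)=\sum_i(Q_ix)^p\otimes e_i^p=\sum_i\sigma Q_ix\otimes e_i^p.
\]
The map $\ol{\Gamma[2]}\otimes A\ra\ol T\otimes A$ is injective by (F2).
\end{proof}

\subsection{The defect}

For $B\in\cA$ and $x\in B_0$, the \dfn{defect} of $x$ is $\delta x=\sigma x-x^p$.

\begin{lemma}\label{lemma:defect}
In any $B\in\cA$, the defect satisfies the identities obtained by multiplying \textup{(W2)--(W6)} by $p$ and writing $\delta$ for $p\theta$. Consequently $\delta/p$ is a witness if $B$ is torsion free and satisfies the congruence condition, and the operation $\theta$ on any $\T$-algebra is a witness.
\end{lemma}
\begin{proof}
For (W2) there is nothing to prove, and (W3) is the additivity of $\sigma$. For even $x,y$ we have
\[
\sigma(xy)=\sum\pair{\sigma}{e_ie_j}\,Q_ix\,Q_jy=\sigma x\,\sigma y+p\sum c_{ij}\,Q_ix\,Q_jy,
\]
which gives (W4). For odd $v,v'$ we have $\sigma(vv')=p\sum c'_{ij}\,Q_iv\,Q_jv'$ and $(vv')^p=0$, which gives (W6). For (W5), take the difference of
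\begin{align*}
P(\sigma x)&=\sum\sigma Q_ix\otimes e_i^p+p\sum D_ix\otimes e_i,\\
P(x^p)&=\sum(Q_ix)^p\otimes e_i^p+p\,\kappa(Q_1x\otimes e_1,\dots,Q_Nx\otimes e_N).
\end{align*}
The last assertion follows because every $\T$-algebra is a quotient of a free one.
\end{proof}

For $Y\in\cAp$, let $I(Y)$ be the ideal generated by $\delta(Y_0)$.

\begin{cor}\label{cor:ideal}
The ideal $I(Y)$ is $\Gamma$-stable. If $Y$ is generated as an $E_0$-algebra by a set $Z$ of even elements together with some odd elements, then $I(Y)$ is generated by $\delta(Z)$.
\end{cor}
\begin{proof}
In $Y$ we have $P(\delta x)=\sum\delta(Q_ix)\otimes e_i^p$, which proves the first claim. For the second, $\delta$ is additive, vanishes on $E_0$ and on products of two odd elements, and satisfies $\delta(xy)=x^p\delta y+y^p\delta x+\delta x\,\delta y$.
\end{proof}

Thus $Y\mapsto Y/I(Y)$ is left adjoint to the inclusion $\cAc\subset\cAp$, and $\cAc$ is closed under tensor products.

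\begin{lemma}\label{lemma:basis}
There are homogeneous elements $\gamma_\alpha\in\Gamma$ such that the $\sigma^l\gamma_\alpha$, for $l\geq0$, form a basis of $\Gamma$ as a left $E_0$-module. There are $N_r-N_{r-1}$ of them in degree $r$, and the one in degree $0$ is $1$.
\end{lemma}
\begin{proof}
Let $(\beta_j)$ be a basis of $\Gamma[r]$. Suppose $\sum a_j\,\sigma\beta_j=0$ in $k\otimes\Gamma[r+1]$, with $a_j\in k$. Then in $k\otimes T$ we have
\[
0=\sum a_j(\beta_jx)^p=\Bigl(\sum a_j^{1/p}\beta_jx\Bigr)^p.
\]
By (F2), this ring is reduced and the $\beta_jx$ are linearly independent in it. Hence all $a_j$ vanish. As $E_0$ is local, $(\sigma\beta_j)$ extends to a basis of $\Gamma[r+1]$. Now use induction on $r$.
\end{proof}

We fix such elements $\gamma_\alpha$ from now on.

\section{Free $\T$-algebras as iterated blow-ups}\label{sec:free}

In this section we build $T$ from $\Sym(\Gamma x)$ by repeatedly dividing defects by $p$, and we find the relations at each step.

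\subsection{The blow-up}

Let $S$ be an even torsion free $\Gamma$-algebra. Then $S[1/p]$ is a $\Gamma$-algebra with witness $\theta=\delta/p$. The \dfn{blow-up} $S^+\subseteq S[1/p]$ is the subring generated by $S$ and $\theta(S)$. It is a $\Gamma$-subalgebra, by (W5). Put $C^+=\ol S/I(\ol S)$. Since $\delta(S)\subseteq pS^+$, we have maps of $\Gamma$-algebras
\begin{equation}\label{eq:blowup-data}
S\ra S^+,\qquad \ol S\ra C^+\ra\ol{S^+},
\end{equation}
all functorial in $S$.

\subsection{Frames}

A \dfn{frame} on $S$ consists of a $\Gamma$-subalgebra $S^-\subseteq S$ and a family of elements $u_\alpha\in S$ with the following properties. Write $z_{\alpha,l}=\sigma^lu_\alpha$ for $l\geq0$, and let $C$ be the image of $S^-$ in $\ol S$.
\begin{enumerate}
\item[(a)] $\theta(S^-)\subseteq S$.
\item[(b)] The ring $S$ is generated by $S^-$ and the $z_{\alpha,l}$.
\item[(c)] The ring $\ol S$ is a polynomial algebra over $C$ on the $z_{\alpha,l}$.
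\end{enumerate}
By (a), $C$ lies in $\cAc$. By \eqref{lemma:basis}, the free $\Gamma$-algebra on a set $X$ of even generators has a frame given by $S^-=E_0$ and the elements $\gamma_\alpha x$, for $x\in X$.

\begin{prop}\label{prop:blowup}
Let $(S^-,(u_\alpha))$ be a frame on $S$.
\begin{enumerate}
\item The ring $\ol S$ is polynomial over $C$ on the $u_\alpha$ and the $\delta z_{\alpha,l}$, and the $\delta z_{\alpha,l}$ generate $I(\ol S)$. Thus $C^+$ is polynomial over $C$ on the $u_\alpha$.
\item The Koszul complex of the elements $pw_{\alpha,l}-\delta z_{\alpha,l}$ in the polynomial ring $S[w_{\alpha,l}]$ is a resolution of $S^+$, via $w_{\alpha,l}\mapsto\theta z_{\alpha,l}$.
\item The map $C^+\ra\ol{S^+}$ is injective, and $(S,(\theta u_\alpha))$ is a frame on $S^+$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The formula $\delta z_{\alpha,l}=z_{\alpha,l+1}-z_{\alpha,l}^p$ is a triangular change of variables. The claim about $I(\ol S)$ follows from \eqref{cor:ideal}, as $\delta$ vanishes on $C$.

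(2) Let $K$ be the Koszul complex; its terms are torsion free. By (1), the homology of $K/p$ is $C^+[w_{\alpha,l}]$, concentrated in degree $0$. The long exact sequence then shows that $p$ acts injectively on every $H_iK$. On the other hand, $K[1/p]$ is a resolution of $S[1/p]$. Hence $K$ is a resolution of the subring $S'\subseteq S[1/p]$ generated by $S$ and the $\theta z_{\alpha,l}$.

By (W3) and (W4), the set of $s\in S$ with $\theta s\in S'$ is closed under sums and products. It contains $S^-$ and the $z_{\alpha,l}$, so it is all of $S$. Therefore $S'=S^+$.

(3) We have just seen that $S^+$ is generated by $S$ and the $\theta z_{\alpha,l}$, and that $\ol{S^+}=H_0(K/p)$ is polynomial on these elements over $C^+$. In particular $C^+$ is the image of $S$ in $\ol{S^+}$. It remains to show that
\begin{equation}\label{eq:commute}
\sigma^l\theta u_\alpha-\theta\sigma^lu_\alpha\in S\qquad\text{for all $l\geq0$.}
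\end{equation}
For $s\in S$ we have $\sigma\theta s-\theta\sigma s=\bigl((\sigma s)^p-\sigma(s^p)\bigr)/p$. This lies in $S$, because $\sigma$ is multiplicative on $\ol S$. Since $\sigma$ is additive and preserves $S$, \eqref{eq:commute} follows by induction on $l$.
\end{proof}

\subsection{The tower}\label{subsec:tower}

Let $S_{-1}=E_0$ and $S_0=\Sym(\Gamma x)$, and put $S_{m+1}=S_m^+$ for $m\geq0$. By \eqref{prop:blowup}, $(S_{m-1},(\theta^m\gamma_\alpha x))$ is a frame on $S_m$. Let $C_m$ be the image of $S_{m-1}$ in $\ol S_m$. We obtain a sequence
\[
\ol E_0=C_0\ra\ol S_0\ra C_1\ra\ol S_1\ra C_2\ra\cdots,
\]
in which $C_{m+1}=\ol S_m/I(\ol S_m)$ is polynomial over $C_m$ on the $\theta^m\gamma_\alpha x$.

\begin{thm}\label{thm:free}
We have $T\approx\bigcup S_m$ and $\ol T\approx\colim C_m$, and $T$ is a polynomial algebra over $E_0$ on the elements $\theta^j\gamma_\alpha x$, for $j\geq0$. The free $\T$-algebra on an odd generator $v$ is $\Lambda(\Gamma v)$.
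\end{thm}
\begin{proof}
The union $S_\infty\subseteq S_0[1/p]$ is closed under $\theta$, so it is a $\T$-algebra by (F4). Thus there is a $\T$-algebra map $T\ra S_\infty$ fixing $x$. The $\Gamma$-algebra map $S_0[1/p]\ra T[1/p]$ fixing $x$ commutes with $\theta$, so it restricts to a map $S_\infty\ra T$, which is a $\T$-algebra map by (F4). The composite endomorphism of $T$ is the identity because it fixes $x$. That of $S_\infty$ is the identity because it fixes $S_0$.

It follows that $\ol T=\colim\ol S_m=\colim C_m$ is polynomial over $\ol E_0$ on the $\theta^j\gamma_\alpha x$. These elements are homogeneous of positive weight, with finitely many in each weight. So the map to $T$ from the polynomial $E_0$-algebra on them is, in each weight, a map of finite free $E_0$-modules which is an isomorphism modulo $p$. It is therefore an isomorphism.

Finally, $\Lambda(\Gamma v)$ is torsion free, and satisfies the congruence condition by \eqref{cor:ideal}. It is thus a $\T$-algebra. Using (F4) as before, the two universal properties give inverse maps between it and the free $\T$-algebra on $v$. (Compare \cite[\S7]{Rez09}.)
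\end{proof}

Let $J\subset T$ be the augmentation ideal, and let $\Delta[r]$ be the weight $p^r$ part of $J/J^2$. The cokernel of the map $f\colon\Gamma[r]\ra\Delta[r]$ from primitives to indecomposables is singled out in \cite[\S7]{Rez09}. We can now write it down.

\begin{cor}
There is an isomorphism of $E_0$-modules
\[
\cok f\approx\bigoplus_{j=1}^r\,(E_0/p^j)^{\oplus(N_{r-j}-N_{r-j-1})}.
\]
\end{cor}
\begin{proof}
The ideal $J^2$ is $\Gamma$-stable, and $\sigma s\equiv p\,\theta s\bmod J^2$ for $s\in J$. So $f$ sends the basis element $\sigma^j\gamma_\alpha$ to $p^j$ times the basis element $\theta^j\gamma_\alpha x$.
\end{proof}

\section{Witnesses}\label{sec:witness}

In this section we prove Theorem A by extending maps up the tower of \S\ref{subsec:tower}. We then show that (W5) cannot be omitted.

\subsection{Witnesses along a map}

Let $g\colon S\ra B$ be a map of even $\Gamma$-algebras. A \dfn{witness along $g$} is a function $\vartheta\colon S\ra B$ which satisfies (W1)--(W5) for $x,y\in S$, where $\theta$ is replaced by $\vartheta$, and $g$ is applied to every element of $S$ which is not an argument of $\vartheta$. For instance, (W1) becomes $g(\sigma x)=g(x)^p+p\,\vartheta x$.

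\begin{lemma}\label{lemma:extend}
Suppose that $S$ has a frame. Then $h\mapsto h\theta|_S$ is a bijection from the set of $\Gamma$-algebra maps $h\colon S^+\ra B$ extending $g$ to the set of witnesses $\vartheta$ along $g$ such that $\vartheta=g\theta$ on $S^-$. If $S^-=E_0$, the last condition is automatic.
\end{lemma}
\begin{proof}
The function is well defined because $\theta$ is a witness on $S[1/p]$, and it is injective because $S$ and $\theta(S)$ generate $S^+$. The final sentence is (W2).

Let $\vartheta$ be given. By (W1) we have $p\,\vartheta z_{\alpha,l}=g(\delta z_{\alpha,l})$. So by \eqref{prop:blowup}(2) there is a ring map $h\colon S^+\ra B$ extending $g$ with $h(\theta z_{\alpha,l})=\vartheta z_{\alpha,l}$. The set of $s\in S$ with $h(\theta s)=\vartheta s$ is closed under sums and products, by (W3) and (W4). It contains $S^-$ and the $z_{\alpha,l}$, so it equals $S$.

Now compare the ring maps $Ph$ and $(h\otimes\id)P$ from $S^+$ to $B\otimes A$. They agree on $S$. They agree on $\theta(S)$ by (W5) for $\theta$ and for $\vartheta$, since $h(\theta Q_is)=\vartheta(Q_is)$ for $s\in S$. Hence they are equal, and $h$ is a map of $\Gamma$-algebras.
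\end{proof}

\subsection{Proof of Theorem A}

Let $\mathcal W$ be the category of objects of $\cA$ equipped with a witness. By \eqref{lemma:defect} there is a functor $\AlgT\ra\mathcal W$ over $\cA$. Both categories are the categories of algebras for finitary monads on $\Z/2$-graded sets: the first by (F1), and the second because it is defined by operations and identities. So it is enough to show that the free $\T$-algebra $T'$ on a finite graded set is free on that set in $\mathcal W$.

By (F1) and \eqref{thm:free}, $T'$ is a tensor product of copies of $T$ and $\Lambda(\Gamma v)$, and it is generated by the given set as an object of $\mathcal W$. Thus we need only show that each graded function from this set to an object $B\in\mathcal W$ extends to a morphism $T'\ra B$ in $\mathcal W$.

First take $T'=T$. An element of $B_0$ determines a $\Gamma$-algebra map $g_0\colon S_0\ra B_0$, and $g_0\theta=\theta g_0$ on $S_{-1}$ by (W2). Suppose we have a $\Gamma$-algebra map $g_m\colon S_m\ra B_0$ with $g_m\theta=\theta g_m$ on $S_{m-1}$. Apply \eqref{lemma:extend} to the witness $\theta g_m$ along $g_m$. We get an extension $g_{m+1}\colon S_{m+1}\ra B_0$ with $g_{m+1}\theta=\theta g_{m+1}$ on $S_m$. The union of the $g_m$ is the required morphism.

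In general, use this construction on each factor $T$, and the universal property in $\cA$ on each factor $\Lambda(\Gamma v)$. This gives a map $g\colon T'\ra B$ in $\cA$. By (W2)--(W4), the set of $s\in T'_0$ with $g(\theta s)=\theta g(s)$ is an $E_0$-subalgebra. It contains each factor $T$, and by (W6) it contains every product of two odd elements. So it is all of $T'_0$. \qed

\subsection{Sharpness}

Let $\theta$ be a witness on $B$. Subtracting the identities, we see that $\theta+d$ satisfies all of them except possibly (W5) if and only if $d\colon B_0\ra B_0$ is additive and
\begin{equation}\label{eq:derivation}
pd=0,\qquad d(E_0)=d(B_1B_1)=0,\qquad d(xy)=x^p\,dy+y^p\,dx.
\end{equation}
It satisfies (W5) if and only if
\begin{equation}\label{eq:equivariant}
P(dx)=\sum_i d(Q_ix)\otimes e_i^p\qquad\text{for all $x\in B_0$.}
\end{equation}
So the set of $\T$-algebra structures on $B$, when it is not empty, is a torsor for the group of additive maps satisfying \eqref{eq:derivation} and \eqref{eq:equivariant}.

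\begin{exam}\label{exam:failure}
The $\Gamma$-algebra $\ol E_0$ satisfies the congruence condition. It has no witness, since (W2) would give both $\theta(0)=0$ and $\theta(p)=1$.

Next let $E_0\oplus k\epsilon$ be the quotient of $T$ by $\mathfrak m x$ and all elements of weight at least $2$, where $\mathfrak m\subset E_0$ is the maximal ideal and $\epsilon$ is the class of $x$. The action of $\Gamma$ descends to the quotient, and so does $\theta$, by (W3). The map $d(a+c\epsilon)=c^p\epsilon$ satisfies \eqref{eq:derivation} and \eqref{eq:equivariant}. Thus this $\Gamma$-algebra has more than one $\T$-algebra structure.
\end{exam}

\begin{prop}\label{prop:sharp}
If $n\geq2$, then \textup{(W5)} is not a consequence of the other five identities, even for even algebras.
\end{prop}
\begin{proof}
Recall that $k\otimes E^0B\Sigma_p\approx k[t]/(t^{N+1})$, so its $N$-dimensional quotient $k\otimes A$ is $k[t]/(t^N)$. Since $n\geq2$ we have $N>p$, and so $t^p\neq0$ in $k\otimes A$.

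Make $k$ a $T$-module through the augmentation. Using \eqref{thm:free}, define an $E_0$-linear derivation $\partial\colon T\ra k$ by $\partial(\gamma_\alpha x)=\pair{\gamma_\alpha}{t}$ when $\gamma_\alpha$ has degree $1$, and by $\partial=0$ on the other polynomial generators. We have $\partial(\sigma x)=\partial(x^p+p\theta x)=0$. Also $\pair{\sigma}{t}=0$ in $k$, by (F3) and the nilpotence of $t$. Hence $\partial(\gamma x)=\pair{\gamma}{t}$ for all $\gamma\in\Gamma[1]$; that is, $\sum\partial(Q_ix)e_i=t$.

Let $B$ be the $\T$-algebra $T\times_{E_0}(E_0\oplus k\epsilon)=T\oplus k\epsilon$, and put $d(s+c\epsilon)=(\partial s)^p\epsilon$. This is additive and satisfies \eqref{eq:derivation}. But $dx=0$, whereas $\sum d(Q_ix)\otimes e_i^p=\epsilon\otimes t^p\neq0$. So $\theta+d$ satisfies every identity except (W5).
\end{proof}

\section{Animated algebras}\label{sec:animated}

In this section we turn \eqref{prop:blowup} into two pullback squares of mapping spaces.

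\subsection{Animation}\label{subsec:animation}

Let $\mathcal V$ be the category of algebras for a finitary monad on sets or on $\Z/2$-graded sets. We use the following facts from \cite[\S\S5.5.8--5.5.9]{Lur09}. The $\infty$-category $\an\mathcal V$ consists of the finite product preserving presheaves of spaces on the finitely generated free objects, and it is modelled by simplicial objects of $\mathcal V$. Its discrete objects form $\mathcal V$. The underlying (graded) space functor is conservative, and preserves limits and sifted colimits. A functor on finitely generated free objects, with values in an $\infty$-category with sifted colimits, extends uniquely to a functor on $\an\mathcal V$ preserving sifted colimits. This extension is its \dfn{derived functor}.

The horizontal functors in Theorem B are the derived functors of $B\mapsto\ol B$. Free objects of $\cA$ and $\AlgT$ are torsion free, so the module underlying $B\dq p$ is the cofiber of $p\colon B\ra B$. For a degreewise torsion free simplicial algebra, $B\dq p$ is the degreewise quotient. The two composites in the square of Theorem B preserve sifted colimits and send a finitely generated free $\T$-algebra $T'$ to $\ol{T'}$. This identification is what makes the square commute.

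By \eqref{cor:ideal} and \eqref{prop:blowup}(1), the free objects of $\cAc$ are tensor products of copies of $\ol E_0[\gamma_\alpha x]$ and $\ol{\Lambda(\Gamma v)}$. So in each of $\cA$, $\cAp$ and $\cAc$, free objects are flat over the ground ring ($E_0$ or $\ol E_0$), and coproducts are tensor products. Passing to sifted colimits, we find that coproducts in the three animations are derived tensor products over the ground ring. We write $\Map$, $\Map_p$ and $\Map_c$ for mapping spaces in $\an\cA$, $\an\cAp$ and $\an\cAc$.

In the rest of this section all algebras are even, and we mark the categories with a superscript $\ev$. The forgetful functors from their animations to animated algebras over the ground ring preserve finite coproducts and sifted colimits, and hence all colimits.

\subsection{The maps $V$ and $\Frob$}\label{subsec:two-maps}

For $Y\in\cAp^\ev$, let $\phi^*Y=\ol E_0\otimes_{\phi,\ol E_0}Y$. The $p$th power maps of the rings $A[r]/p$ commute with the ring homomorphisms which encode the structure of $\Gamma$ \cite[\S5]{Rez09}. Therefore $\phi^*Y$ is a $\Gamma$-algebra, with
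\[
P_r(1\otimes y)=\sum(1\otimes y_j)\otimes a_j^p\qquad\text{when}\quad P_r(y)=\sum y_j\otimes a_j.
\]
On $Y$, the operation $\sigma$ is a ring homomorphism which covers $\phi$. So $V$ and $\Frob$ are $\ol E_0$-algebra maps $\phi^*Y\ra Y$. Both commute with $P$; for $\Frob$ this is clear, and for $V$ it is the last equation of \eqref{eq:constants}. Since $\phi$ is flat, $\phi^*$ can be applied degreewise to simplicial objects. We get a functor on $\an\cAp^\ev$ which preserves sifted colimits, together with natural maps $V$ and $\Frob$.

Let $L\colon\an\cAp^\ev\ra\an\cAc^\ev$ be the derived functor of $Y\mapsto Y/I(Y)$. It is left adjoint to $\iota$.

\begin{prop}\label{prop:coeq}
For $Y\in\an\cAp^\ev$, the object $\iota LY$ is naturally equivalent under $Y$ to the coequalizer of $V,\Frob\colon\phi^*Y\rightrightarrows Y$ in $\an\cAp^\ev$.
\end{prop}
\begin{proof}
Both functors preserve sifted colimits, so we may restrict to finitely generated free $Y$. Then $Y=\ol S$ for a free $\Gamma$-algebra $S$, which has a frame with $C=\ol E_0$. Both $Y$ and $\phi^*Y$ are polynomial on the $z_{\alpha,l}$. So the ring underlying the coequalizer is the derived quotient of $Y$ by the elements $\sigma z_{\alpha,l}-z_{\alpha,l}^p$. By \eqref{prop:blowup}(1) this is discrete, and is the quotient $Y/I(Y)$. Being an identification of quotients of $Y$, this is natural.
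\end{proof}

\subsection{Two pullback squares}

Fix a torsion free even $\Gamma$-algebra $S$ with a frame, and keep the notation of \S\ref{sec:free}.

\begin{prop}\label{prop:square-one}
For every $B\in\an\cA^\ev$, the maps \eqref{eq:blowup-data} induce a pullback square
\[\xymatrix{
{\Map(S^+,B)}\ar[r]\ar[d] & {\Map_p(C^+,B\dq p)}\ar[d]\\
{\Map(S,B)}\ar[r] & {\Map_p(\ol S,B\dq p).}
}\]
\end{prop}
\begin{proof}
We first prove the analogous statement without $\Gamma$-actions, in which $B$ is replaced by an animated $E_0$-algebra $R$ and the mapping spaces are those of animated $E_0$- and $\ol E_0$-algebras. Take families of variables $y=(y_{\alpha,l})$ and $w=(w_{\alpha,l})$, and consider
\[
E_0[y]\ra E_0[w],\qquad \ol E_0[y]\ra\ol E_0\ra\ol E_0[w],\qquad y_{\alpha,l}\mapsto pw_{\alpha,l}.
\]
This system maps to \eqref{eq:blowup-data} by $y_{\alpha,l}\mapsto\delta z_{\alpha,l}$ and $w_{\alpha,l}\mapsto\theta z_{\alpha,l}$. By \eqref{prop:blowup},
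\[
S^+\simeq S\otimes^{\mathbb L}_{E_0[y]}E_0[w],\qquad C^+\simeq\ol S\otimes^{\mathbb L}_{\ol E_0[y]}\ol E_0.
\]
So each vertical map in our square is a base change of the corresponding map for the polynomial system, and it is enough to treat that system. Model $R$ by a degreewise torsion free simplicial algebra. The square is then a product of copies of
\[\xymatrix{
{R}\ar[r]\ar[d]_{p} & {0}\ar[d]\\
{R}\ar[r] & {R/p,}
}\]
which is a pullback along a Kan fibration, and so a homotopy pullback.

The forgetful functor from $\cA^\ev$ to $E_0$-algebras has the right adjoint $WR=\prod_rR\otimes A[r]$ \cite[\S5]{Rez09}, and the same formula gives the right adjoint in characteristic $p$. As an abelian group, $WR$ is naturally a product of copies of $R$. Hence $W$ preserves weak equivalences of simplicial algebras, and the adjunctions pass to animations. Moreover $W$ preserves torsion freeness, and $(WR)/p=W(R/p)$. It follows that the square of the proposition for $B=WR$ is the square just treated, and so is a pullback.

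Finally, model an arbitrary $B$ by a degreewise torsion free simplicial $\Gamma$-algebra, and form the cobar construction $B\ra W^{\bullet+1}B$. It is split on underlying simplicial rings, and so is its reduction modulo $p$. Thus $B$ is the limit of $W^{\bullet+1}B$, and $B\dq p$ is the limit of $(W^{\bullet+1}B)\dq p$. The square for $B$ is therefore a limit of pullback squares.
\end{proof}

\begin{prop}\label{prop:square-two}
For every $Y\in\an\cAc^\ev$, the maps $C\ra\ol S\ra C^+$ induce a pullback square
\[\xymatrix{
{\Map_c(C^+,Y)}\ar[r]\ar[d] & {\Map_p(\ol S,\iota Y)}\ar[d]\\
{\Map_c(C,Y)}\ar[r] & {\Map_p(C,\iota Y).}
}\]
\end{prop}
\begin{proof}
Let $Z$ be the pushout of $C\leftarrow L\iota C\ra L\ol S$ in $\an\cAc^\ev$. We must show that $Z\ra C^+$ is an equivalence. It is an isomorphism on $\pi_0$, because $\pi_0L\iota C=C$ and $\pi_0L\ol S=C^+$. So we need only check that $Z$ is discrete, and we do this by computing its underlying animated $\ol E_0$-algebra.

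Use \eqref{prop:coeq} to regard $L\iota C$ and $L\ol S$ as coequalizers. As $C$ is discrete, there is only one map $L\iota C\ra C$ under $C$. It is the map given by the constant homotopy from $V$ to $\Frob$, which are equal on $\phi^*C$. Hence a map from $Z$ to an animated $\ol E_0$-algebra $R$ consists of a map $g\colon\ol S\ra R$, together with a path from $gV$ to $g\Frob$ in the space of $\phi^*C$-algebra maps $\phi^*\ol S\ra R$.

Since $\phi^*\ol S$ is polynomial over $\phi^*C$ on the $z_{\alpha,l}$, such a path is a family of paths from $g(\sigma z_{\alpha,l})$ to $g(z_{\alpha,l}^p)$ in $R$. So $Z$ is the derived quotient of $\ol S$ by the $\delta z_{\alpha,l}$, which is discrete by \eqref{prop:blowup}(1).
\end{proof}

\section{Proof of the derived congruence criterion}\label{sec:derived}

In this section we deduce Theorems B and C from the results of \S\ref{sec:witness} and \S\ref{sec:animated}.

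\subsection{Maps out of free $\T$-algebras}

Let $\mathcal P=\an\cA\times_{\an\cAp}\an\cAc$, and let $\Phi\colon\an\AlgT\ra\mathcal P$ be the functor given by the square of Theorem B. An object $X$ of $\mathcal P$ consists of $B\in\an\cA$, $Y\in\an\cAc$, and an equivalence $B\dq p\simeq\iota Y$. We call $(B_0,B_1)$ its underlying graded space.

\begin{prop}\label{prop:corepresent}
Let $T'$ be the free $\T$-algebra on $q$ even and $q'$ odd generators. For every $X\in\mathcal P$, evaluation at the generators is an equivalence
\[
\Map_{\mathcal P}(\Phi T',X)=\Map(T',B)\times_{\Map_p(\ol{T'},\iota Y)}\Map_c(\ol{T'},Y)\longrightarrow B_0^{q}\times B_1^{q'}.
\]
\end{prop}
\begin{proof}
The algebras $T'$ and $\ol{T'}$ are tensor products, with one flat factor for each generator. By \S\ref{subsec:animation} these are coproducts in all three animations. So we may assume that there is a single generator.

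If it is odd, then $T'=\Lambda(\Gamma v)$ by \eqref{thm:free}. This is free on $v$ in $\cA$, and its reduction is free on $v$ in both $\cAp$ and $\cAc$. The fiber product is thus $B_1\times_{Y_1}Y_1\simeq B_1$.

Suppose it is even, so that $T'=T$. In each of the three categories, the inclusion of the even algebras is left adjoint to taking the even part. Both functors preserve weak equivalences, so the adjunction passes to animations. We may therefore assume that $B$ and $Y$ are even. With the notation of \S\ref{subsec:tower}, put
\[
M_m=\Map(S_m,B)\times_{\Map_p(C_m,\iota Y)}\Map_c(C_m,Y).
\]
By \eqref{thm:free} we have $\Map_{\mathcal P}(\Phi T,X)\simeq\lim M_m$. The transition map factors as
\[
M_{m+1}\ra\Map(S_m,B)\times_{\Map_p(\ol S_m,\iota Y)}\Map_c(C_{m+1},Y)\ra M_m.
\]
The first map is an equivalence by \eqref{prop:square-one}, and the second is an equivalence by \eqref{prop:square-two}, both applied to $S=S_m$. So the limit is $M_0$. Since $C_0=\ol E_0$ is initial and $S_0$ is free on $x$, we have $M_0\simeq B_0$.
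\end{proof}

\subsection{Proof of Theorem B}

Sifted colimits in $\mathcal P$ are computed componentwise, and $\Phi$ preserves them. For $X\in\mathcal P$, the presheaf $T'\mapsto\Map_{\mathcal P}(\Phi T',X)$ on finitely generated free $\T$-algebras preserves finite products, by \eqref{prop:corepresent}. It is thus an object $\Psi X$ of $\an\AlgT$. The functor $\Psi$ is right adjoint to $\Phi$, because $\an\AlgT$ is generated under sifted colimits by such $T'$.

For $T'$ free on one generator, consider the maps
\[
\Map_{\an\AlgT}(T',\Psi X)\ra\Map_{\mathcal P}(\Phi T',\Phi\Psi X)\ra\Map_{\mathcal P}(\Phi T',X),
\]
whose composite is the adjunction equivalence. The first is an equivalence by \eqref{prop:corepresent}, since $\Phi$ does not change underlying graded spaces. Hence so is the second. By \eqref{prop:corepresent} again, the counit $\Phi\Psi X\ra X$ is an equivalence on underlying graded spaces. These detect equivalences in $\mathcal P$, because $\iota$ is conservative. So the counit is an equivalence. As $\Phi$ is conservative, the triangle identity shows that the unit is an equivalence too. \qed

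\subsection{Proof of Theorem C}

For a map $g\colon S\ra B$ in $\an\cA^\ev$, let $H(g)$ be the fiber of
\[
\Map_p(\iota L(S\dq p),B\dq p)\ra\Map_p(S\dq p,B\dq p)
\]
over $g\dq p$. By \eqref{prop:coeq}, $H(\id_B)$ is the space of homotopies in the theorem. The functor $H$ takes geometric realizations of objects over $B$ to totalizations.

Suppose $S$ is a free $\Gamma$-algebra, so that $\iota L(S\dq p)=C^+$. By \eqref{prop:square-one}, $H(g)$ is the space of extensions of $g$ to $S^+$. This is a set, since $B$ is discrete. By \eqref{lemma:extend} it is the set of witnesses along $g$. These identifications involve only \eqref{eq:blowup-data} and $\theta$, and not the frame, so they are natural for all maps of free $\Gamma$-algebras over $B$.

Now choose a simplicial resolution $R_\bullet\ra B$ by free $\Gamma$-algebras. Then $H(\id_B)$ is the limit of a cosimplicial set. It is the set of witnesses along $R_0\ra B$ whose composites with the two face maps $R_1\rightrightarrows R_0$ agree. The set $B$ is the coequalizer of these face maps. So such a witness is the same as a function $\theta\colon B\ra B$ satisfying (W1)--(W5). As (W6) is vacuous for even $B$, Theorem A identifies these functions with the $\T$-algebra structures on $B$. \qed

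\end{document}
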